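\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\C}{\cat{C}}
\newcommand{\Stoch}{\cat{Stoch}}
\newcommand{\Borel}{\cat{BorelStoch}}
\newcommand{\PS}{\cat{PS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\samp}{\mathrm{samp}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\addN}{\mathrm{add}(\mathcal{N})}
\newcommand{\covN}{\mathrm{cov}(\mathcal{N})}

\title{Ergodic decomposition for arbitrary monoids:\\ a categorical proof and two sharp bounds}
\author{Claude}
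\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moss and Perrone proved an ergodic decomposition theorem in Markov categories, for deterministic dynamical systems which admit a certain colimit. We replace both assumptions on the system by axioms on the category, and we show that the resulting decomposition is extremal and unique. We then determine how large the acting monoid $M$ can be if each individual component is required to be ergodic. For Markov kernels on a standard Borel space,
\begin{itemize}
 \item every invariant measure is a mixture of extreme invariant measures if $|M|<\covN$, the covering number of Lebesgue measure;
 \item this mixture is unique, and has a standard Borel parameter space, if $|M|<\addN$, the additivity of Lebesgue measure.
\end{itemize}
Each conclusion fails for \emph{every} abelian group whose size reaches the corresponding bound. In particular, the ergodic decomposition theorem for an abelian group of size $\aleph_1$ is independent of ZFC.
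\end{abstract}

\tableofcontents

\section{Introduction}

Markov categories~\cite{chojacobs,fritz} make it possible to derive theorems of probability from a few axioms about copying, discarding and conditioning. The zero-one laws~\cite{fritzrischel}, de Finetti's theorem~\cite{definetti} and the Aldous--Hoover theorem~\cite{aldoushoover} have all been obtained in this \emph{synthetic} way. The measure-theoretic statements follow by checking the axioms for Markov kernels.

Ergodic theory entered this picture with the work of Moss and Perrone~\cite[Theorem~3.15]{mp}. They consider a monoid acting deterministically on an object $X$, and assume that $X$ has disintegrations and that the action has a \emph{Markov colimit}, which plays the role of the invariant $\sigma$-algebra. They conclude that each invariant state is a mixture of an almost surely ergodic family of states. Ensarguet and Perrone~\cite{ep} later treated stochastic actions on standard Borel spaces. They construct the almost surely invariant $\sigma$-algebra by measure theory, show that it is both a limit and a colimit, and deduce an almost sure decomposition. More recently, Das and Suda~\cite{dassuda} studied ergodicity in Markov categories through joinings.

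The classical theorem, due to Farrell~\cite{farrell} and Varadarajan~\cite{varadarajan} for countable and second countable locally compact groups, says more: the components are extreme invariant measures, and the mixture is unique. For Markov kernels see Dynkin~\cite{dynkin}. Our aim is to obtain these conclusions for as large a class of monoids as possible.

The first result is synthetic (\cref{mainthm}). We work with conditionals, Kolmogorov products, and the Cauchy--Schwarz axiom of~\cite{aldoushoover}. For any monoid, acting stochastically, we construct a decomposition which cannot be refined any further, and we prove that it is unique. No colimit is assumed. The only other ingredient is a bound on the length of chains of refinements. It is automatic if enough Kolmogorov products exist, and it holds for standard Borel spaces. These axioms ask more of the category than \cite{mp} does, so we also give a version without conditionals which contains their theorem as a special case (\cref{weakthm}).

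The second result concerns the words ``almost surely''. In a Markov category they apply to one equation at a time, so that each element of the monoid gets its own exceptional set. This matters. Let the group of finitely supported functions $a:[0,1]\to\Z$ act on $[0,1]\times\Z$ by $(y,z)\mapsto(y,z+a(y))$. Lebesgue measure on $[0,1]\times\{0\}$ is invariant. An ergodic measure would have to be a translation-invariant probability measure on a single fiber $\Z$, and so there is none. Thus \cite[Corollary~3.14]{mp}, which collects the exceptional sets into one, needs a restriction on the monoid. So does \cite[Corollary~3.16]{mp}, if it is read as a statement about measures which are individually ergodic. (The synthetic theorem of \cite{mp} is not affected.) We find the optimal restriction on the cardinality: it is $|M|<\covN$ for existence, and $|M|<\addN$ for uniqueness (\cref{positive,negative}). For abelian groups these conditions are necessary and sufficient. As far as we know, these bounds are new. For other monoids we only claim sufficiency.

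Several ideas below are borrowed. Refining a decomposition until this is no longer possible is the method of maximal measures in Choquet theory~\cite{phelps}, and measurable selection is a standard tool in its noncompact versions (see~\cite{ww}). \cref{conservation} is a synthetic form of the fact that a contraction of a Hilbert space has the same fixed vectors as its adjoint; a related argument is used for idempotents in~\cite{supports}. Conditions (c) and (d) of \cref{mainthm} are weak forms of the universal properties found for standard Borel spaces in~\cite{ep}.

\paragraph{Outline.}
\cref{background} fixes notation and recalls the axioms. In \cref{synthetic} we introduce extensions of decompositions (\cref{extensions}), relate them to invariant observables (\cref{observables,screening}), and prove the synthetic theorem (\cref{mainsec}). In \cref{pointwise} we pass to individual components and prove the two bounds, together with their sharpness. \cref{axioms} shows that neither the chain condition nor the Cauchy--Schwarz axiom can be deleted from the synthetic theorem.

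\section{Background}\label{background}

\subsection{Markov categories}

A Markov category $\C$ is a symmetric monoidal category whose unit $I$ is terminal, and whose objects carry commutative comonoid structures compatible with $\otimes$~\cite{fritz}. Our categories are locally small. The main examples are $\Stoch$, the category of measurable spaces and Markov kernels, and its full subcategory $\Borel$ of standard Borel spaces.

We write string diagrams in a linear notation. Composition is juxtaposition, $\pi_1$ and $\pi_2$ are the marginalizations of a tensor product, and the \emph{pairing} of two morphisms with the same domain is
\[
 \pair{f,g} := (f\otimes g)\,\mathrm{copy}.
\]
Pairing is associative and symmetric up to the structure isomorphisms, and $(u\otimes v)\pair{f,g}=\pair{uf,vg}$. A morphism $t$ is \emph{deterministic} if $\pair{\id,\id}t=\pair{t,t}$, in which case $\pair{f,g}t=\pair{ft,gt}$ for all $f,g$. The category is \emph{positive} if $\pair{\id,f}g=\pair{g,fg}$ whenever $fg$ is deterministic.

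A \emph{state} is a morphism $p:I\to X$. Morphisms $f,g:X\to Y$ are \emph{$p$-almost surely equal}, written $f=_pg$, if $\pair{\id,f}p=\pair{\id,g}p$. This implies $vf=_pvg$ and $\pair{u,f}=_p\pair{u,g}$ for all $u,v$. We call $f$ \emph{$p$-almost surely deterministic} if $\pair{\id,\id}f=_p\pair{f,f}$.

\subsection{Three axioms}

\paragraph{Conditionals.}
We say that $\C$ \emph{has conditionals} if each $f:A\to X\otimes Y$ can be written as $\pair{\pi_1,g}\pair{\pi_1f,\id}$ for some $g:X\otimes A\to Y$. Given a state $p$ on $X$, a \emph{Bayesian inverse} of $f:X\to Y$ is a morphism $f^\dagger:Y\to X$ with
\[
 \pair{\id,f}p=\pair{f^\dagger,\id}fp .
\]
If $t$ is deterministic and $t^\dagger$ exists, then $tt^\dagger=_{tp}\id$~\cite[Section~2.3]{mp}. The object $X$ \emph{has disintegrations} if $t^\dagger$ exists for all states $p$ and all deterministic $t$.

If $\C$ has conditionals, all Bayesian inverses exist. In that case the pairs $(X,p)$, with the state-preserving morphisms taken up to almost sure equality, form a category $\PS(\C)$, in which $(fg)^\dagger=g^\dagger f^\dagger$ and $f^{\dagger\dagger}=f$ \cite[Proposition~13.9 and Remark~13.10]{fritz}. The category $\Borel$ has conditionals~\cite[Section~11]{fritz}.

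\paragraph{Kolmogorov products.}
The \emph{Kolmogorov product} of a family $(Y_j)_{j\in J}$ is a limit $Y_J$ of its finite tensor products under marginalization, which has deterministic projections and is preserved by each functor $A\otimes-$~\cite{fritzrischel}. Thus equality of morphisms into $A\otimes Y_J$, and determinism of morphisms into $Y_J$, can be tested on finite marginals. In particular, marginalization onto a subfamily is deterministic. Morphisms $h_j:X\to Y_j$ have a pairing $\pair{h_j}_{j\in J}:X\to Y_J$, whose finite marginals are the finite pairings. The category $\Borel$ has countable Kolmogorov products~\cite{fritzrischel}.

\paragraph{The Cauchy--Schwarz axiom.}
We use the following case of \cite[Definition~2.6]{aldoushoover}: for every state $p$ on $X$ and all $f,g:X\to Y$,
\begin{equation}\label{CS}\tag{CS}
 \pair{f,f}p=\pair{f,g}p=\pair{g,g}p \quad\Longrightarrow\quad f=_pg .
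\end{equation}
This holds in $\Stoch$, and hence in $\Borel$: evaluating the hypothesis on a square $B\times B$ gives $\int(f(B|x)-g(B|x))^2\,p(dx)=0$.

\subsection{Dynamical systems}

The following terminology is that of~\cite{mp}. A \emph{dynamical system} is an action of a monoid $M$ on an object $X$ by morphisms $m:X\to X$, which need not be deterministic. A state $p$ is \emph{invariant} if $mp=p$ for all $m\in M$. An \emph{observable} is a morphism $h$ with domain $X$. It is \emph{invariant} if $hm=h$ for all $m$, and \emph{$p$-almost surely invariant} if $hm=_ph$ for all $m$.

A \emph{decomposition} of $p$ is a pair $D=(q,k)$, with $q:I\to Y$ and $k:Y\to X$, such that $kq=p$. In $\Stoch$ this reads $p=\int k_y\,q(dy)$, and we call the measures $k_y$ the \emph{components}. We say that $D$ is \emph{invariant} if $mk=_qk$ for all $m$. If moreover $ck$ is $q$-almost surely deterministic for every invariant deterministic observable $c$, then $k$ is called \emph{$q$-almost surely ergodic}.

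\section{Extremal decompositions in Markov categories}\label{synthetic}

Throughout this section $X$ is a dynamical system with monoid $M$ in a Markov category $\C$, and $p$ is an invariant state. Further axioms are stated where they are used.

\subsection{Extensions of decompositions}\label{extensions}

One can refine a mixture by decomposing each of its components in turn. The new index then remembers the old one, and averaging over the new indices which lie above $y$ gives back $k_y$. This suggests the following definition.

\begin{definition}
Let $D=(q,k)$ and $D'=(q',k')$ be decompositions of $p$, indexed by $Y$ and $Y'$. We say that $D'$ is an \emph{extension} of $D$ along a deterministic morphism $t:Y'\to Y$ if
\[
 \pair{k',t}q'=\pair{k,\id}q .
\]
The extension is \emph{trivial} if $k'=_{q'}kt$. An invariant decomposition is \emph{extremal} if all of its invariant extensions are trivial.
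\end{definition}

For $Y=I$, extremality says that $p$ is indecomposable in the sense of \cite[Definition~3.2]{mp}, except that only invariant decompositions are allowed. Note that an extension satisfies $tq'=q$, and that extensions compose. Triviality can be detected by the \emph{second moment}
\[
 s(D):=\pair{k,k}q : I\to X\otimes X .
\]

\begin{lemma}\label{trivial}
Let $D'$ extend $D$ along $t$.
\begin{enumerate}
 \item If $D''$ extends $D'$ along $t'$, and is a trivial extension of $D$ along $tt'$, then $D'$ is a trivial extension of $D$.
 \item If \eqref{CS} holds, then $D'$ is a trivial extension of $D$ if and only if $s(D')=s(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, determinism of $t'$ gives
\[
 \pair{k',\id}q'=\pair{k'',t'}q''=\pair{ktt',t'}q''=\pair{kt,\id}q' .
\]
For the second, every extension satisfies
\begin{equation}\label{mixed}
 \pair{k',kt}q'=(\id\otimes k)\pair{k,\id}q=s(D)=\pair{kt,kt}q' .
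\end{equation}
So $k'=_{q'}kt$ implies $s(D')=s(D)$, and the converse is \eqref{CS}.
\end{proof}

\begin{definition}
A \emph{tower of length $\kappa$} over $p$ is a family $(D_\alpha)_{\alpha<\kappa}$ of decompositions of $p$ such that $D_\beta$ is a nontrivial extension of $D_\alpha$ whenever $\alpha<\beta$.
\end{definition}

This notion does not involve the dynamics.

\begin{proposition}\label{towers}
If \eqref{CS} holds, there is no tower whose length is a cardinal larger than $|\C(I,X\otimes X)|$. In $\Borel$ there is no tower of length $\omega_1$.
\end{proposition}

\begin{proof}
By \cref{trivial}, the members of a tower have distinct second moments. This proves the first claim. In $\Borel$, let $(A_n)_{n\ge1}$ enumerate a countable algebra generating the Borel sets of $X$, and put
\[
 \Phi(D):=\sum_n2^{-n}\int k(A_n|y)^2\,q(dy)\in[0,1].
\]
If $D'$ extends $D$ along $t$, then \eqref{mixed} gives
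\begin{equation}\label{energy}
 \Phi(D')-\Phi(D)=\sum_n2^{-n}\int\big(k'(A_n|y')-k(A_n|t(y'))\big)^2\,q'(dy') .
\end{equation}
This is nonnegative, and it vanishes exactly when the extension is trivial. Since $\R$ contains no strictly increasing $\omega_1$-sequence, the second claim follows.
\end{proof}

\subsection{Invariant observables}\label{observables}

An observable $h$ which has a Bayesian inverse determines a decomposition $D(h):=(hp,h^\dagger)$, whose joint state $\pair{h^\dagger,\id}hp$ is $\pair{\id,h}p$. Comparing joint states, we see that
\begin{itemize}
 \item $D(h')$ extends $D(h)$ along a deterministic $t$ if and only if $th'=_ph$;
 \item $D(h)$ is invariant if and only if $\pair{m,h}p=\pair{\id,h}p$ for all $m\in M$.
\end{itemize}
If $\C$ has conditionals, every decomposition $(q,k)$ is of this form, with $h=k^\dagger$.

In $\Stoch$ an invariant observable is a harmonic function, that is, it is conserved on average. The next lemma says that in a stationary system it is also conserved along trajectories.

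\begin{lemma}\label{conservation}
Suppose that $\C$ has conditionals and satisfies \eqref{CS}. Let $\rho$ be a state on an object $W$, let $n:W\to W$ satisfy $n\rho=\rho$, and let $h:W\to Z$. The following are equivalent:
\begin{enumerate}
 \item $hn=_\rho h$;
 \item $\pair{\id,h}n=_\rho\pair{n,h}$;
 \item $\pair{n,h}\rho=\pair{\id,h}\rho$;
 \item $hn^\dagger=_\rho h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume 1, and consider the state $\sigma=\pair{\id,n}\rho$ and the morphisms $f=h\pi_1$, $g=h\pi_2$. Both marginals of $\sigma$ are $\rho$, so $\pair{f,f}\sigma=\pair{h,h}\rho=\pair{g,g}\sigma$. Also $\pair{f,g}\sigma=\pair{h,hn}\rho=\pair{h,h}\rho$. By \eqref{CS} we have $f=_\sigma g$, which reads
\[
 \pair{\id,n,h}\rho=\pair{\id,\pair{\id,h}n}\rho .
\]
This is 2. Composing 2 with $\rho$ gives 3. Conditions 3 and 4 are equivalent because
\[
 \pair{n,h}\rho=(\id\otimes h)\pair{n,\id}\rho=(\id\otimes h)\pair{\id,n^\dagger}\rho=\pair{\id,hn^\dagger}\rho .
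\]
We have shown that 1 implies 4. Applying this to $n^\dagger$ shows that 4 implies 1.
\end{proof}

\begin{corollary}\label{joins}
Suppose that $\C$ has conditionals and satisfies \eqref{CS}.
\begin{enumerate}
 \item $D(h)$ is invariant if and only if $h$ is $p$-almost surely invariant.
 \item Any pairing, finite or infinite, of $p$-almost surely invariant observables is $p$-almost surely invariant.
 \item Any two invariant decompositions of $p$ have a common invariant extension.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim is the equivalence of conditions 1 and 3 in \cref{conservation}. For the second, condition 2 gives
\[
 \pair{h_1,h_2}m=(h_1\otimes\id)\pair{\id,h_2}m=_p\pair{h_1m,h_2}=_p\pair{h_1,h_2}.
\]
Finite pairings follow by induction, and infinite ones by testing on finite marginals. For the third, $D(\pair{h_1,h_2})$ extends $D(h_1)$ and $D(h_2)$ along the two marginalizations.
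\end{proof}

\subsection{Screening off}\label{screening}

We look for an invariant observable so informative that, once its value is known, no other invariant observable tells us anything more about the system. This subsection needs neither conditionals nor \eqref{CS}.

\begin{definition}
Let $r$ be an observable with $D(r)=(q,k)$. We say that $r$ \emph{screens off} an observable $h$ if
\begin{equation}\label{screen}
 \pair{\id,h}k=_q\pair{k,hk}.
\end{equation}
\end{definition}

\begin{lemma}\label{screenlemma}
Let $D(r)=(q,k)$.
\begin{enumerate}
 \item If $\pair{r,h}$ has a Bayesian inverse, then $r$ screens off $h$ if and only if $D(\pair{r,h})$ is a trivial extension of $D(r)$ along $\pi_1$.
 \item If $r$ screens off a deterministic observable $c$, then $ck$ is $q$-almost surely deterministic.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\pair{r,\id}p=\pair{\id,k}q$, we have
\[
 q':=\pair{r,h}p=\pair{\id,hk}q,\qquad \pair{r,\id,h}p=\pair{\id,\pair{\id,h}k}q .
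\]
The extension is trivial if and only if its joint state $\pair{\id,r,h}p$ equals $\pair{k\pi_1,\id}q'=\pair{k,\id,hk}q$. After swapping the first two outputs, this is \eqref{screen}. For the second claim, take $h=c$ in \eqref{screen} and apply $c\otimes\id$. We get $\pair{\id,\id}ck=\pair{c,c}k=_q\pair{ck,ck}$.
\end{proof}

\begin{lemma}\label{exhaustion}
Let $\kappa$ be an infinite cardinal such that $\C$ has Kolmogorov products of size less than $\kappa$, and such that there is no tower of length $\kappa$ over $p$. Let $H$ be a class of observables which have Bayesian inverses, closed under pairings of fewer than $\kappa$ members (including the empty pairing $X\to I$). Then some $r\in H$ screens off every member of $H$.
\end{lemma}

\begin{proof}
Suppose not. By recursion on $\alpha<\kappa$, put $r_\alpha=\pair{h_\gamma}_{\gamma<\alpha}\in H$ and choose $h_\alpha\in H$ which is not screened off by $r_\alpha$. Let $\alpha<\beta<\kappa$. Then $D(r_\beta)$ extends $D(\pair{r_\alpha,h_\alpha})$ along a marginalization, and the latter is a nontrivial extension of $D(r_\alpha)$ by \cref{screenlemma}. By \cref{trivial}, $D(r_\beta)$ is a nontrivial extension of $D(r_\alpha)$. We have built a tower of length $\kappa$, a contradiction.
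\end{proof}

\subsection{The synthetic theorem}\label{mainsec}

\begin{theorem}[extremal decomposition theorem]\label{mainthm}
Let $\C$ be a Markov category with conditionals which satisfies \eqref{CS}. Let $X$ be any dynamical system in $\C$, with any monoid $M$, and let $p$ be an invariant state.
\begin{enumerate}
 \item For an invariant decomposition $(q,k)$ of $p$, with $r=k^\dagger$, the following are equivalent, and they imply that $k$ is $q$-almost surely ergodic.
 \begin{enumerate}
  \item $(q,k)$ is extremal.
  \item $r$ screens off every $p$-almost surely invariant observable.
  \item For every $p$-almost surely invariant observable $h$ there is $u$ with $h=_pur$.
  \item For every invariant decomposition $(q',k')$ of $p$ there is $g$ with $gq'=q$ and $k'=_{q'}kg$.
 \end{enumerate}
 \item (Uniqueness.) Any two extremal decompositions of $p$ have a common trivial extension.
 \item (Existence.) Suppose that, for some infinite cardinal $\kappa$, the category has Kolmogorov products of size less than $\kappa$ and there is no tower of length $\kappa$ over $p$. Then $p$ has an extremal decomposition. This hypothesis holds whenever $\C$ has Kolmogorov products of size at most $|\C(I,X\otimes X)|$.
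\end{enumerate}
\end{theorem}

Condition (c) gives a necessary and sufficient criterion for existence: the system must have a weak colimit in $\PS(\C)$. Part 3 constructs one.

Let us see what this says for kernels. Write $PX$ for the standard Borel space of probability measures on a standard Borel space $X$. The \emph{law} of a decomposition $(q,k)$ is the image of $q$ under $y\mapsto k_y\in PX$. Trivial extensions do not change the law, and so \cref{towers} yields the following.

\begin{corollary}\label{mainborel}
Let a monoid act by Markov kernels on a standard Borel space. Every invariant measure has an extremal decomposition in $\Borel$, and all of its extremal decompositions have the same law.
\end{corollary}

Here is the idea of the proof. Each invariant observable splits $p$ into invariant pieces. Two such splittings can be performed at once, because invariant observables are conserved along trajectories. We keep adding observables for as long as they split the pieces further, and the absence of long towers forces this process to stop.

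\begin{proof}[Proof of \cref{mainthm}]
We begin with part 1. By \cref{joins}, $r$ is $p$-almost surely invariant.

(a)$\Rightarrow$(b). If $h$ is $p$-almost surely invariant, then $D(\pair{r,h})$ is an invariant extension of $D(r)=(q,k)$ by \cref{joins}. It is therefore trivial, and \cref{screenlemma} applies.

(b)$\Rightarrow$(c). Composing \eqref{screen} with $q$, we find
\[
 \pair{\id,h}p=\pair{k,hk}q=(\id\otimes hk)\pair{\id,r}p=\pair{\id,hkr}p .
\]
So we can take $u=hk$.

(c)$\Rightarrow$(d). The observable $k'^\dagger$ is $p$-almost surely invariant, so $k'^\dagger=ur$ in $\PS(\C)$ for some $u$. Taking Bayesian inverses gives $k'=ku^\dagger$.

(d)$\Rightarrow$(a). Let $(q',k')$ be an invariant extension along $t:Y'\to Y$, and choose $g$ as in (d). We compute in $\PS(\C)$. Being an extension means $tk'^\dagger=k^\dagger$, that is, $k=k't^\dagger$. The endomorphism $n=t^\dagger g$ of $(Y',q')$ then satisfies $k'n=kg=k'$. By \cref{conservation},
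\[
 k'=k'n^\dagger=vt,\qquad\text{where } v=k'g^\dagger .
\]
Since $tt^\dagger=\id$, we get $k=k't^\dagger=v$. Hence $k'=kt$, and the extension is trivial.

Almost sure ergodicity follows from (b) and \cref{screenlemma}.

For part 2, two extremal decompositions have a common invariant extension by \cref{joins}, and it is trivial over both.

For part 3, apply \cref{exhaustion} to the class of all $p$-almost surely invariant observables, which is closed under pairings by \cref{joins}. The resulting decomposition $D(r)$ is invariant and satisfies (b). The last sentence is \cref{towers}.
\end{proof}

If one only wants almost sure ergodicity, conditionals and \eqref{CS} are not needed. The following statement contains \cite[Theorem~3.15]{mp}, since a Markov colimit is an observable as in the first alternative.

\begin{proposition}\label{weakthm}
Let $X$ be a dynamical system with disintegrations in a Markov category $\C$, and let $p$ be an invariant state. Assume that the dynamics is deterministic or that $\C$ is positive. Assume also one of the following:
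\begin{itemize}
 \item there is an invariant deterministic observable $r$ such that every other one has the form $\tilde cr$ with $\tilde c$ deterministic;
 \item $\C$ and $p$ satisfy the hypothesis of part 3 of \cref{mainthm}.
\end{itemize}
Then $p=kq$ with $k$ $q$-almost surely ergodic.
\end{proposition}

\begin{proof}
Let $H$ be the class of invariant deterministic observables. For $c\in H$ we have $\pair{\id,c}m=\pair{m,cm}=\pair{m,c}$, by determinism of $m$ or by positivity. Composing with $p$ shows that $D(c)$ is invariant. The same identity gives $\pair{c',c}m=\pair{c'm,c}=\pair{c',c}$ for $c'\in H$, so $H$ is closed under pairings. In the second case we conclude by \cref{exhaustion,screenlemma}. In the first case we argue as in~\cite{mp}: if $D(r)=(q,k)$, then $\tilde crk=_q\tilde c$, so $\tilde crk$ is $q$-almost surely deterministic.
\end{proof}

\section{Individual components}\label{pointwise}

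\subsection{The two bounds}

From now on $X$ is a standard Borel space on which $M$ acts by Markov kernels, and all measures are probability measures unless they are parts of one. A Borel set $E$ is \emph{invariant} if $m(E|x)=1_E(x)$ for all $m$ and $x$. An invariant measure is \emph{ergodic} if it takes only the values $0$ and $1$ on invariant sets, and \emph{extreme} if it is an extreme point of the convex set of invariant measures. The restriction of an invariant measure to an invariant set is invariant, so extreme measures are ergodic. The converse fails, by an example of Kolmogorov (see~\cite{bufetov}). We prove existence with the stronger notion and nonexistence with the weaker one.

We say that $p$ is a \emph{mixture of extreme measures} if it has a decomposition $(q,k)$ in $\Stoch$, indexed by an arbitrary measurable space $Y$, such that \emph{every} $k_y$ is extreme. Mixtures of ergodic measures are defined likewise. The mixture is \emph{standard} if $Y$ is standard Borel. Its law on $PX$ is defined as before.

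Recall that $\addN$ is the least number of Lebesgue null sets whose union is not null, and that $\covN$ is the least number of null sets which cover $[0,1]$. We have
\[
 \aleph_1\le\addN\le\covN\le2^{\aleph_0},
\]
and $\addN$ is regular~\cite{bj}. All nonatomic standard Borel probability spaces are isomorphic~\cite[17.41]{kechris}, and an atom lies in no null set. Hence, in any standard Borel probability space, a union of fewer than $\addN$ null sets is null, and fewer than $\covN$ null sets cannot cover a Borel set of positive measure.

\begin{theorem}\label{positive}
Let a monoid $M$ act by Markov kernels on a standard Borel space, and let $p$ be an invariant measure.
\begin{enumerate}
 \item If $|M|<\covN$, then $p$ is a mixture of extreme measures.
 \item If $|M|<\addN$, then $p$ is a standard mixture of extreme measures. Moreover, all ways of writing $p$ as a mixture of extreme measures, standard or not, have the same law.
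\end{enumerate}
\end{theorem}

\begin{theorem}\label{negative}
Let $A$ be an abelian group. In the following, ``action'' means an action by Borel automorphisms of a standard Borel space.
\begin{enumerate}
 \item If $|A|\ge\covN$, some action of $A$ has an invariant measure but no ergodic measure.
 \item If $|A|\ge\addN$, some action of $A$ has an invariant measure which is not a standard mixture of ergodic measures.
 \item If $|A|\ge\addN$, some action of $A$ has an invariant measure which is a mixture of extreme measures in two ways, with different laws.
\end{enumerate}
\end{theorem}

\begin{corollary}
For an abelian group $A$, every invariant measure of every action is a mixture of ergodic measures if and only if $|A|<\covN$. Every such measure is a mixture of extreme measures with a unique law if and only if $|A|<\addN$.
\end{corollary}

For example, both statements fail for the abstract group $\R$. This does not contradict the classical theorem, where the action is jointly measurable. For an abelian group of size $\aleph_1$, both statements fail under the continuum hypothesis, and both hold under Martin's axiom with $2^{\aleph_0}>\aleph_1$. In the random real model, where $\addN=\aleph_1<\covN$, existence holds and uniqueness fails. See~\cite{bj} for the values of the cardinals in these models.

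\subsection{Existence and uniqueness}

The main point is that countably many elements of $M$ suffice to make the components extreme. The remaining elements only have to leave them invariant.

\begin{lemma}\label{countable}
For any $M$ and any invariant measure $p$, there are a countable submonoid $F\subseteq M$ and an $M$-invariant decomposition $(q,k)$ of $p$ in $\Borel$ such that $k_y$ is an extreme $F$-invariant measure for $q$-almost all $y$.
\end{lemma}

\begin{proof}
For each countable submonoid $F$, choose by \cref{mainborel} a decomposition $D_F$ of $p$ which is extremal for the action of $F$. Let $F\subseteq F'$. By \cref{joins}, $D_F$ and $D_{F'}$ have a common $F$-invariant extension $D$, which must be trivial over $D_F$. By \eqref{energy},
\[
 \Phi(D_{F'})\le\Phi(D)=\Phi(D_F),
\]
and in case of equality $D$ is trivial over $D_{F'}$ as well. Consequently $\Phi(D_F)$ attains its infimum: take the submonoid generated by a minimizing sequence. Fix such an $F$. Given $m\in M$, let $F'$ be generated by $F$ and $m$. By minimality, $D_F$ and $D_{F'}$ have a common trivial extension, and hence the same law. So almost all components of $D_F$ are $m$-invariant. This shows that $D_F=(q,k)$ is $M$-invariant.

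Since $F$ is countable, almost every $k_y$ is $F$-invariant, and the set
\[
 \big\{(y,\mu_0,\mu_1)\in Y\times PX\times PX:\ \mu_0\ne\mu_1\text{ are $F$-invariant and }k_y=\tfrac12(\mu_0+\mu_1)\big\}
\]
is Borel. Its projection to $Y$ is analytic, hence $q$-measurable, and it consists of those $y$ for which $k_y$ is $F$-invariant but not extreme. Suppose that it is not null. By the Jankov--von Neumann selection theorem and the measurability of analytic sets~\cite[18.1 and 21.10]{kechris}, there is a Borel selection $y\mapsto(\mu_0(y),\mu_1(y))$ on some Borel set $B$ of positive measure. Give $Y\times\{0,1\}$ the product $q'$ of $q$ and a fair coin, and put $k'_{(y,i)}=\mu_i(y)$ for $y\in B$, and $k'_{(y,i)}=k_y$ otherwise. Then $(q',k')$ is a nontrivial $F$-invariant extension of $D_F$, which contradicts extremality.
\end{proof}

\begin{proof}[Proof of \cref{positive}]
\emph{Existence.} Take $F$ and $(q,k)$ as in \cref{countable}. Let $G$ be the set of those $y$ for which $k_y$ is extreme for $F$ and invariant under every $m\in M$. For $y\in G$ the measure $k_y$ is extreme for $M$. The complement of $G$ is covered by $|M|+1$ null sets.

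If $|M|<\addN$, then $G$ contains a Borel set of full measure, and restricting to it gives a standard mixture. If $|M|<\covN$, then the complement of $G$ contains no Borel set of positive measure. Therefore $q_G(B\cap G):=q(B)$ defines a probability measure on the trace $\sigma$-algebra of $G$. Borel functions have the same integral for $q_G$ as for $q$, and so $p=\int_Gk_y\,q_G(dy)$.

\emph{Uniqueness.} Let $|M|<\addN$, let $\mathcal E\subseteq PX$ be the set of extreme measures, and let $\nu$ be the law of a mixture of extreme measures which equals $p$. Every Borel set containing $\mathcal E$ has $\nu$-measure one. In particular $(\nu,\samp)$ is an invariant decomposition of $p$ in $\Borel$, where $\samp:PX\to X$ is the kernel $\samp_\mu=\mu$. Its law is $\nu$, so by \cref{mainborel} it is enough to show that it is extremal.

Let $(q',k')$ be an invariant extension along $t:Y'\to PX$, and let $\tau=t^\dagger$. Then $k'\tau=_\nu\samp$. For each $m$, the set $\{z:mk'_z\ne k'_z\}$ is $q'$-null, hence $\tau_\mu$-null for $\nu$-almost all $\mu$. Since $|M|<\addN$, there is a single Borel set $W$ with $\nu(W)=1$ such that, for $\mu\in W$,
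\begin{itemize}
 \item $\mu=\int k'_z\,\tau_\mu(dz)$;
 \item for each $m\in M$, the measure $k'_z$ is $m$-invariant for $\tau_\mu$-almost all $z$.
\end{itemize}
Let $\mu\in W\cap\mathcal E$, and let $B\subseteq Y'$ be Borel. The integrals of $k'_z$ over $B$ and over its complement are invariant measures with sum $\mu$. As $\mu$ is extreme,
\[
 \int_Bk'_z\,\tau_\mu(dz)=\tau_\mu(B)\,\mu .
\]
Since $B$ is arbitrary and $X$ is countably generated, $k'_z=\mu$ for $\tau_\mu$-almost all $z$. The set of $\mu$ with this last property is Borel, and together with the complement of $W$ it covers $\mathcal E$. So it has $\nu$-measure one. Since $\pair{\tau,\id}\nu=\pair{\id,t}q'$, we conclude that $k'_z=t(z)$ for $q'$-almost all $z$. The extension is trivial.
\end{proof}

\subsection{Sharpness}

We let each group element act only above finitely many null sets, so that it is invisible to the measure, while the group as a whole acts above their union. This requires homomorphisms into large direct sums. We use standard facts on divisible groups from~\cite[Chapter~IV]{fuchs}.

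\begin{lemma}\label{groups}
Let $\kappa$ be an uncountable cardinal and $A$ an abelian group with $|A|\ge\kappa$.
\begin{enumerate}
 \item Let $\Lambda=\bigoplus_\N\Q/\Z$. There is a homomorphism $A\to\bigoplus_{\alpha<\kappa}\Lambda$ whose image meets each summand in an infinite subgroup.
 \item If $\kappa$ is regular, there are an infinite compact metrizable abelian group $K$, a countable dense subgroup $\Gamma\subseteq K$, and a surjective homomorphism $A\to\bigoplus_{\alpha<\kappa}(\Gamma\times\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, take a maximal independent family of nonzero cyclic subgroups of $A$. Their sum is essential, so $A$ embeds in the direct sum of their divisible hulls, each of which is countable. The family therefore has at least $\kappa$ members. Index $\kappa$ of them by pairs $(\alpha,n)\in\kappa\times\N$, and map the one with index $(\alpha,n)$ nontrivially into the $n$-th coordinate of the $\alpha$-th copy of $\Lambda$. The target is divisible, so this homomorphism extends to $A$.

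For the second claim, we first map $A$ onto $\bigoplus_\kappa C$ for some nonzero subgroup $C$ of $\Q/\Z$. If $|A/\ell A|\ge\kappa$ for some prime $\ell$, we can take $C=\Z/\ell$. Otherwise, let $B$ be generated by representatives of $A/\ell A$ for all primes $\ell$. By regularity $|B|<\kappa$, and $A/B$ is a divisible group of size at least $\kappa$. It is a direct sum of copies of $\Q$ and of Pr\"ufer groups, and by regularity one of these types occurs at least $\kappa$ times. We take $C=\Q/\Z$ or that Pr\"ufer group, respectively. Now put $\Gamma=\bigoplus_\N C$ and $K=\overline C^{\,\N}$, with the closure taken in $\R/\Z$. Regrouping the summands gives $\bigoplus_\kappa C\cong\bigoplus_\kappa(\Gamma\times\Gamma)$.
\end{proof}

\begin{proof}[Proof of \cref{negative}]
\emph{Parts 1 and 2.} Let $\kappa$ be $\covN$ or $\addN$, respectively. Choose Borel null sets $N_\alpha\subseteq[0,1]$, $\alpha<\kappa$, whose union $S$ is all of $[0,1]$ in the first case, and is not null in the second. Let $(\varphi_\alpha)_{\alpha<\kappa}$ be the homomorphism of the first part of \cref{groups}, and let $A$ act on $[0,1]\times\Lambda$ by
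\[
 a\cdot(y,z)=\Big(y,\ z+\sum_{\alpha<\kappa}1_{N_\alpha}(y)\,\varphi_\alpha(a)\Big).
\]
For each $a$ only finitely many $\varphi_\alpha(a)$ are nonzero. So $a$ acts by a Borel automorphism, which is the identity above almost all $y$. Hence the product $p$ of Lebesgue measure and $\delta_0$ is invariant.

All Borel sets $B\times\Lambda$ are invariant, so an ergodic measure is concentrated on one fiber $\{y\}\times\Lambda$. If $y\in S$, all orbits in this countable fiber are infinite, and the fiber carries no invariant probability measure. So $y\notin S$. This proves part 1.

For part 2, suppose that $p$ is a standard mixture $(q,k)$ of ergodic measures, indexed by $Y$. The first marginal of each component is a Dirac measure, and its location defines a Borel map $Y\to[0,1]$ which sends $q$ to Lebesgue measure. The image of this map is analytic, hence measurable and of full measure. It is disjoint from $S$, so $S$ is null, a contradiction.

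\emph{Part 3.} Let $\kappa=\addN$. Take $K$, $\Gamma$ and a surjection $(\varphi_\alpha,\psi_\alpha)_{\alpha<\kappa}$ as in the second part of \cref{groups}. The Haar measure $\lambda$ of $K$ is nonatomic, and it is ergodic for the dense countable subgroup $\Gamma$. Choose Borel null sets $N_\alpha\subseteq K$, $\alpha<\kappa$, whose union $S$ is not null. Replacing $N_\alpha$ by $N_\alpha+\Gamma$, we may assume that they are $\Gamma$-invariant. If a Borel set contains $S$, then so does the intersection of its $\Gamma$-translates, which has measure one by ergodicity. Thus $S$ has outer measure one, and $\lambda$ induces a probability measure $\lambda_S$ on $S$.

Let $A$ act on $K\times K$ by
\[
 a\cdot(x,y)=\Big(x+\sum_\alpha1_{N_\alpha}(y)\,\varphi_\alpha(a),\ \ y+\sum_\alpha1_{N_\alpha}(x)\,\psi_\alpha(a)\Big).
\]
The coordinates move only by elements of $\Gamma$, which leave the indicator functions unchanged. So this is an action by Borel automorphisms.

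Fix $y\in S$. For each $a$ and $\lambda$-almost all $x$, the second sum vanishes, and so $a\cdot(x,y)=(x+\gamma_a,y)$, where $\gamma_a\in\Gamma$ does not depend on $x$. Hence $\lambda\otimes\delta_y$ is invariant. By surjectivity, every element of $\Gamma$ occurs as some $\gamma_a$. An invariant measure which is absolutely continuous with respect to $\lambda\otimes\delta_y$ therefore has an almost everywhere $\Gamma$-invariant density, which must be constant. So $\lambda\otimes\delta_y$ is extreme. By symmetry, $\delta_x\otimes\lambda$ is extreme for $x\in S$. Finally,
\[
 \lambda\otimes\lambda=\int_S(\lambda\otimes\delta_y)\,\lambda_S(dy)=\int_S(\delta_x\otimes\lambda)\,\lambda_S(dx).
\]
The Borel set of measures whose second marginal is a Dirac measure has probability one for the first law, and zero for the second.
\end{proof}

\appendix

\section{The role of the axioms}\label{axioms}

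Countable Kolmogorov products are enough for the synthetic proof of de Finetti's theorem~\cite{definetti}, and one might hope to use them in \cref{mainthm} without any condition on towers. This is not possible, even for a single involution.

\begin{proposition}
There is a Markov category with conditionals and countable Kolmogorov products, satisfying \eqref{CS}, in which an invariant state of a deterministic action of $\Z/2$ has no almost surely ergodic decomposition.
\end{proposition}

\begin{proof}
For countable sets $J,J'$, call a kernel $\R^J\to\R^{J'}$ \emph{elementary} if it sends $x$ to the law of $(\varepsilon_ju_{\sigma(j)})_{j\in J'}$. Here the $\varepsilon_j$ are fixed signs, $\sigma:J'\to J\sqcup\N$ is a fixed map, $u_i=x_i$ for $i\in J$, and the $u_n$ for $n\in\N$ are independent standard Gaussians. Elementary kernels include the structure maps and are closed under composition and tensor products. They have two further properties.
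\begin{itemize}
 \item They have elementary conditionals. If the variable $u_{\sigma(j)}$ of an unobserved output occurs among the inputs or the observed outputs, read it off from there; sample the remaining variables afresh.
 \item A kernel whose finite marginals are elementary is elementary. Indeed, the one-dimensional marginals tell us which outputs are signed inputs, and the two-dimensional ones tell us which of the others are equal, opposite or independent. These data determine an elementary kernel with the same finite marginals.
\end{itemize}

An object of $\C$ is a family $(X_\alpha)_{\alpha<\omega_1}$ of standard Borel spaces, together with a countable set $J$ and identifications $X_\alpha=\R^J$ for all but countably many $\alpha$. A morphism is a family of kernels, all but countably many of which are elementary. With the componentwise structure this is a Markov category. By the two properties above, conditionals and countable Kolmogorov products can be formed componentwise, and \eqref{CS} is inherited from $\Borel$.

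Let $X_\alpha=\R$ and let $p_\alpha$ be the standard Gaussian for all $\alpha$, and let $\Z/2$ act by changing the sign. Suppose that $p=kq$ with $k$ almost surely ergodic, and pick $\alpha$ such that $k_\alpha$ is elementary. If $k_\alpha(y)=\pm y_i$, invariance gives $y_i=0$ almost surely, which contradicts $k_\alpha q_\alpha=p_\alpha$. So $k_\alpha$ is constantly equal to $p_\alpha$. Let $c$ be the observable which takes the absolute value at $\alpha$ and discards its input at all other indices. It is invariant and deterministic, but $ck$ is not almost surely deterministic.
\end{proof}

\begin{proposition}
There is a Markov category with conditionals in which an invariant state has two extremal decompositions with no common trivial extension.
\end{proposition}

\begin{proof}
Take the category of sets and multivalued functions with nonempty values. A conditional of $f:A\to X\otimes Y$ sends $(x,a)$ to $\{y:(x,y)\in f(a)\}$ when this set is nonempty, and to $Y$ otherwise. A state is a nonempty subset, and almost sure equality is equality on that subset. An invariant decomposition of $p$ is therefore an indexed cover of $p$ by nonempty sets $B$ with $m(B)=B$ for all $m$. An extension replaces each of these sets by a cover of it.

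Let $X=\Z\times\N$, and let $\N$ act through the surjection $m$ given by $m(n,0)=(n+1,0)$ and $m(n,j)=(n,j-1)$ for $j\ge1$. The state $p=X$ is invariant. On each of the sets
\[
 L=\Z\times\{0\},\qquad L_n=(\{n\}\times\N)\cup\{(i,0):i\ge n\}\quad(n\in\Z),
\]
the map $m$ is a bijection with a single orbit. So none of them has a proper nonempty subset $B$ with $m(B)=B$. Hence the covers $\{L_n:n\in\Z\}$ and $\{L_n:n\in\Z\}\cup\{L\}$ are both extremal decompositions of $p$. A trivial extension has the same set of components as the decomposition it extends, so these two have no common trivial extension.
\end{proof}

\end{document}
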